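\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\overline{E}}

\title{Highly regular coloured digraphs are homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite structure is $t$-tuple regular if, for every tuple of at most $t$ vertices, the number of its one-vertex extensions of each isomorphism type depends only on the isomorphism type of the tuple. We prove that for every $r$ there is a $t$ such that all $t$-tuple regular coloured digraphs with $r$ colours are homogeneous. We also prove, for all binary languages, the conjecture of Anscombe, Macpherson, Steinhorn and Wolf that a homogeneous structure is a limit of a multidimensional exact class if and only if it is stable. For oriented graphs we show that the least admissible $t$ is $4$, and we classify the $3$-tuple regular ones.
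\end{abstract}

\maketitle

\section{Introduction}

A \emph{coloured digraph} $\Gamma$ consists of a finite nonempty set $V$ and a map $\chi$ from $V\times V$ to a set of \emph{colours}. We require that no pair of distinct vertices has the colour of a pair $(z,z)$, and that $\chi(x,y)$ determines both $\chi(y,x)$ and $\chi(x,x)$. A relational language is \emph{binary} if its symbols have arity at most $2$. A finite structure in such a language becomes a coloured digraph when each pair is coloured by its quantifier-free type. In particular, a digraph is a coloured digraph with at most five colours.

The \emph{type} of a tuple $u=(u_1,\ldots,u_m)$ of vertices is the matrix $\tp(u)=(\chi(u_i,u_j))_{i,j}$. We call $\Gamma$ \emph{$t$-tuple regular} if, for all $m\leq t$, all $u\in V^m$ and all types $\tau$, the number of $x\in V$ with $\tp(u,x)=\tau$ depends only on $\tp(u)$ and $\tau$. The $2$-tuple regular coloured digraphs are the coherent configurations, and those with one diagonal colour are the association schemes. For instance, a strongly connected digraph is weakly distance-regular exactly when its colouring by two-way distances is $2$-tuple regular.

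A finite or countable relational structure is \emph{homogeneous} if each isomorphism between finite substructures extends to an automorphism. A homogeneous coloured digraph is $t$-tuple regular for all $t$. In the other direction, Cameron \cite{Cam} proved that every $5$-tuple regular graph is homogeneous, a result also credited to Gol'fand (see also \cite{Buc}). Heinrich, Schneider and Schweitzer \cite{HSS} classified the $5$-tuple regular vertex-coloured graphs, and tournaments are treated in \cite{HR}. The finite homogeneous digraphs were determined by Lachlan \cite{L82}. To our knowledge, however, it was not known whether any fixed degree of regularity forces a digraph to be homogeneous. Our first theorem answers this question for every number of colours.

\begin{thm}\label{main1}
Let $r\geq2$ and $t=r^{11r^7}$. A coloured digraph with at most $r$ colours is homogeneous if and only if it is $t$-tuple regular.
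\end{thm}

The same question arises in model theory. A class $\mathcal C$ of finite structures is a \emph{multidimensional exact class} \cite{AMSW,Wolf} if for every formula $\varphi(\bar x,\bar y)$ there are finitely many formulas $\psi_i(\bar y)$ without parameters that have the following property: in each $N\in\mathcal C$, every tuple $\bar b$ satisfies exactly one $\psi_i$, and the number of solutions of $\varphi(\bar x,\bar b)$ depends only on $N$ and $i$. We call a structure an \emph{exact limit} if it is elementarily equivalent to an ultraproduct of members of such a class. A structure is \emph{stable} if no formula has the order property in its theory (see \cite{Mac,She} for background).

Anscombe, Macpherson, Steinhorn and Wolf \cite{AMSW} conjectured that a homogeneous structure in a finite relational language is an exact limit if and only if it is stable. They observed that stable structures are exact limits, and they verified the converse in several cases, including graphs and tournaments. We settle the conjecture for all binary languages, and for the basic unstable example of each higher arity.

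\begin{thm}\label{main2}
The following hold.
\begin{enumerate}
\item\label{main2-1} A countably infinite homogeneous structure in a finite binary language is an exact limit if and only if it is stable.
\item\label{main2-2} For $h\geq3$, the countable random $h$-uniform hypergraph is not an exact limit.
\end{enumerate}
\end{thm}

We do not prove the conjecture for arbitrary structures of arity at least $3$.

For \emph{oriented graphs}, that is, digraphs without opposite arcs, we find the best value of $t$. Write $C_3$ for the directed triangle, $\overline K_n$ for the digraph with $n$ vertices and no arcs, and $\circ$ for the lexicographic product. Consider an oriented graph on $2n$ vertices, with adjacency matrix $A$, in which each vertex $x$ is nonadjacent to exactly one other vertex $x'$. Following \cite{JJKS}, it is a \emph{doubly regular $(n,2)$-team tournament of type} II if each vertex outside a pair $\{x,x'\}$ has exactly one out-neighbour in that pair, and $A^2$ is a linear combination of $A+A^\top$ and $J-I-A-A^\top$. Every skew Hadamard matrix of order $n\geq2$ gives such a digraph.

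\begin{thm}\label{main3}
An oriented graph is $3$-tuple regular if and only if it is one of the following:
\begin{enumerate}
\item\label{main3-1} $\overline K_n$ with $n\geq1$;
\item\label{main3-2} $\overline K_n\circ C_3$ or $C_3\circ\overline K_n$ with $n\geq1$;
\item\label{main3-3} a doubly regular $(n,2)$-team tournament of type {\rm II} with $n\geq2$.
\end{enumerate}
Those in \ref{main3-3} with $n>4$ are not $4$-tuple regular, and every $4$-tuple regular oriented graph is homogeneous.
\end{thm}

A related result is the classification of locally semicomplete commutative weakly distance-regular digraphs by Yang, Li and Wang \cite{YLW}, in which the team tournaments above also form the exceptional family. Their method is to compare neighbourhoods by means of intersection numbers. Vertices with a common neighbourhood give a closed subset of the scheme, which is then factored out \cite[Lemmas 2.6 and 6.1]{YLW}. An inclusion between two sets counted by equal intersection numbers has to be an equality \cite[Lemmas 2.4 and 4.2]{YLW}. Similar steps appear for iterated neighbourhoods in Lemma \ref{twins} and Proposition \ref{ladder}.

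The new ingredient is Lemma \ref{key}. It bounds the number of the resulting quotients by counting irreducible representations. It leads to a bound on the length of ladders. For homogeneous structures, bounds of this kind are due to Lachlan and Shelah \cite{LS} in the binary case and to Cherlin and Lachlan \cite{CL} in general; we use neither result.

Section 2 introduces the algebras that we need. Section 3 bounds shattered sets and ladders. Sections 4 and 5 deal with hypergraphs and oriented graphs, respectively. The three theorems are proved in Section 6.

\section{Preliminaries}

Throughout this section, $\Gamma$ is $t$-tuple regular with vertex set $V$. The definitions and the first two lemmas apply to any finite relational structure, with $\tp$ denoting the quantifier-free type. The length of a tuple $u$ is written $|u|$.

\begin{lemma}\label{extend}
If $|u|+j\leq t+1$, then the number of $v\in V^j$ with $\tp(u,v)=\tau$ depends only on $\tp(u)$ and $\tau$.
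\end{lemma}
\begin{proof}
Choose the entries of $v$ one after another. At each step the number of choices is determined by $\tau$.
\end{proof}

Let $C$ be a tuple, possibly empty. The \emph{cells over $C$} are the classes of the partition of $V$ according to $\tp(C,x)$. For $s\geq1$, let $\cA(C,s)$ be the space of complex matrices indexed by $V\cup V^2\cup\cdots\cup V^s$ whose $(u,v)$-entry depends only on $|u|$ and $\tp(C,u,v)$. Similar algebras appear in \cite{EP,HS,Ter}.

\begin{lemma}\label{algebra}
Let $|C|+3s\leq t+1$. Then $\cA=\cA(C,s)$ is a semisimple algebra. For an idempotent $P\in\cA$, put $\rho(P)=(\rk\pi(P))_\pi$, where $\pi$ runs over the irreducible representations of $\cA$ up to equivalence. For idempotents $P,Q\in\cA$, the following hold:
\begin{enumerate}
\item\label{algebra-1} $\dim P\cA Q$ equals the standard inner product $\langle\rho(P),\rho(Q)\rangle$;
\item\label{algebra-2} if $P$ lies in the two-sided ideal generated by $Q$, then the support of $\rho(P)$ is contained in that of $\rho(Q)$.
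\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{extend}, $\cA$ is closed under multiplication. It contains the identity and is closed under conjugate transposition, so it is a direct sum of full matrix algebras. In a full matrix algebra, the space $P\cA Q$ has dimension $\rk P\cdot\rk Q$, which gives \ref{algebra-1}. A representation that vanishes on $Q$ vanishes on the ideal generated by $Q$, which gives \ref{algebra-2}.
\end{proof}

A family of sets \emph{shatters} a set $D$ if every subset of $D$ is the intersection of $D$ with a member of the family.

\begin{lemma}\label{sauer}
{\rm(Sauer--Shelah lemma \cite{Sau})} A family of subsets of an $m$-set that shatters no $d$-set has at most $\sum_{i<d}\binom mi\leq(m+1)^{d-1}$ members.
\end{lemma}

\begin{lemma}\label{split}
If the union of $q$ families shatters a set $D$ with $|D|\geq qv$, then one of them shatters a $v$-subset of $D$.
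\end{lemma}
\begin{proof}
Take disjoint $v$-subsets $D_1,\ldots,D_q$ of $D$. Suppose that for each $i$ some $S_i\subseteq D_i$ is not the intersection of $D_i$ with a member of the $i$th family. Then no member of any family meets $D$ in $S_1\cup\cdots\cup S_q$, a contradiction.
\end{proof}

The next lemma is a version of the bound of Frankl and Pach \cite{FP} for null designs.

\begin{lemma}\label{null}
Let $R$ be a finite set and $g$ a nonzero real function on $R^m$. Suppose that the sum of $g$ over any one coordinate is zero, whatever values the other coordinates take. Then $g$ is nonzero at $2^m$ points or more.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. For $m\geq1$, at least two values of the last coordinate give nonzero functions on $R^{m-1}$, and induction applies to both.
\end{proof}

\section{Shattered sets and ladders}

Throughout this section, $\Gamma$ is a $t$-tuple regular coloured digraph with at most $r$ colours, where $r\geq2$, and $F$ is a set of colours. Put $N_F(x)=\{y\in V\mid\chi(x,y)\in F\}$. We say that $X\sub V$ shatters $D$ if the family $\{N_F(x)\mid x\in X\}$ does. Our main aim is the following bound.

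\begin{prop}\label{shatter}
If $t\geq3r^7$, then $V$ shatters no set of size $d:=r^{5r^7}$.
\end{prop}

The proof rests on two lemmas. Both use the following feature of binary structures: $\tp(C,u)$ is determined by $\tp(u)$ and the cells over $C$ that contain the entries of $u$.

For nonempty sets $X,Y\subseteq V$, define their \emph{profile} to be
$$\Pi(X,Y)=\{(\chi(x,x'),\chi(x,y),\chi(x',y))\mid x,x'\in X,\ y\in Y\}.$$
Call $x,x'\in X$ \emph{$Y$-twins} if $\chi(x,y)=\chi(x',y)$ for all $y\in Y$. This is an equivalence relation on $X$. The first lemma says that, for cells, it is a closed subset of the scheme on $X$ and can be read off from the profile.

\begin{lemma}\label{twins}
Let $X$ and $Y$ be cells over $C$, where $|C|+3\leq t$. Let $\Theta$ be the set of colours $\gamma$ such that every triple $(\gamma,\alpha,\beta)\in\Pi(X,Y)$ has $\alpha=\beta$. The following hold:
\begin{enumerate}
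\item\label{twins-1} $x,x'\in X$ are $Y$-twins if and only if $\chi(x,x')\in\Theta$, and all classes of $Y$-twins have the same size;
\item\label{twins-2} as $\xi$ and $\zeta$ range over these classes, any two of the sets $\chi(\xi\times\zeta)$ are equal or disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $x,x'\in X$, the number of $y\in Y$ with $\chi(x,y)\neq\chi(x',y)$ depends only on $\tp(C,x,x')$, and hence only on $\chi(x,x')$. This proves the first assertion. The number of $x'\in X$ with $\chi(x,x')\in\Theta$ depends only on $\tp(C,x)$, which proves the second.

(ii) Let $x\in\xi$ and $z\in\zeta$. By \ref{twins-1}, the set $\chi(\xi\times\zeta)$ consists of the colours $\chi(x',z')$ with $x',z'\in X$ and $\chi(x,x'),\chi(z,z')\in\Theta$. By Lemma \ref{extend}, it depends only on $\chi(x,z)$. Thus it is determined by any one of its elements.
\end{proof}

\begin{lemma}\label{key}
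Let $X$ and $Y$ be cells over $C$, let $T$ be a tuple of vertices of $Y$, and put $C'=(C,T)$. Suppose that $|C'|+3r\leq t$. Let $Y'\subseteq Y$ be a cell over $C'$, and let $X_1,\ldots,X_N\subseteq X$ be distinct cells over $C'$ with $\Pi(X_i,Y')=\Pi(X,Y)$ for all $i$. Then $N<2^{2r^4}$.
\end{lemma}
\begin{proof}
Let $\cA=\cA(C',r)$, and let $n_0$ be the size of the classes of $Y$-twins in $X$. The entries of $T$ lie in $Y$, so each $X_i$ is a union of such classes. Let $P_i$ be the matrix with entry $1/n_0$ at each pair of $Y$-twins in $X_i$, and with all other entries zero. Then $P_i$ is a nonzero idempotent, and $P_i\in\cA$ by Lemma \ref{twins} \ref{twins-1}.

We claim that the vectors $\rho(P_i)$ are distinct. By Lemma \ref{twins} \ref{twins-2}, the sets $\chi(\xi\times\zeta)$ partition $\chi(X\times X)$, say into $e$ parts, where $e\leq r$. The space $P_i\cA P_j$ consists of the matrices supported on $X_i\times X_j$ whose entries there depend only on the colour and are constant on each block $\xi\times\zeta$. Its dimension is therefore the number of parts that occur on $X_i\times X_j$. Equality of the profiles gives $\chi(X_i\times X_i)=\chi(X\times X)$, so $\dim P_i\cA P_i=e$. For $i\neq j$, the part containing the diagonal colour of $X$ does not occur, so $\dim P_i\cA P_j<e$. The claim now follows from Lemma \ref{algebra} \ref{algebra-1}.

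Let $Q\in\cA$ be the diagonal $01$-matrix with support $Y'\cup(Y')^2\cup\cdots\cup(Y')^r$. We show next that every $P_i$ lies in the ideal generated by $Q$, using entrywise powers as in the absolute bound \cite{DGS}. Let $G$ be the matrix supported on $X_i\times X_i$ with
$$G(x,x')=|\{y\in Y'\mid\chi(x,y)=\chi(x',y)\}|.$$
This entry depends only on $\chi(x,x')$, so it takes at most $r$ values. It equals $|Y'|$ exactly when $x$ and $x'$ are $Y'$-twins. By Lemma \ref{twins} \ref{twins-1} and the equality of the profiles, this happens exactly when they are $Y$-twins. Interpolation with a polynomial of degree at most $r$ and constant term zero now expresses $P_i$ as a linear combination of the entrywise powers $G^{\circ j}$ with $1\leq j\leq r$.

For a sequence $\gamma=(\gamma_1,\ldots,\gamma_j)$ of colours, let $B_\gamma\in\cA$ be the $01$-matrix whose $(x,y)$-entry is $1$ when $x\in X_i$, $y\in(Y')^j$ and $\chi(x,y_p)=\gamma_p$ for all $p$. Then
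$$G^{\circ j}=\sum_\gamma B_\gamma QB_\gamma^\top.$$
Hence $P_i$ lies in the ideal generated by $Q$.

For $u\in(Y')^j$ and $v\in(Y')^{j'}$, the type of $(C',u,v)$ is determined by $\binom{j+j'}2$ colours. It follows that
$$\dim Q\cA Q\leq r^2\cdot r^{r(2r-1)}\leq r^{2r^2}=:H.$$
By Lemma \ref{algebra}, all the vectors $\rho(P_i)$ are supported on one set of at most $H$ coordinates. Their entries are nonnegative integers whose squares, and hence the entries themselves, sum to at most $r$. There are fewer than $(H+1)^r$ nonzero vectors of this kind. As $H<2^{2r^3}$, we obtain $N<2^{2r^4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shatter}]
Suppose that $V$ shatters a $d$-set. Put $l=2r^4$, $q=r^l$ and $b=rq^2$. For $0\leq j\leq r^3$ we construct a tuple $C$ of length $jl$ and cells $X,Y$ over $C$ such that
\begin{equation}\label{induction}
|\Pi(X,Y)|\leq r^3-j\quad\text{and}\quad X\text{ shatters a subset of }Y\text{ of size }b^{r^3-j}.
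\end{equation}
For $j=r^3$ this is a contradiction, because a profile is nonempty.

There are at most $r$ cells over the empty tuple, and $d\geq r^2b^{r^3}$. One of these cells, say $Y$, contains at least $rb^{r^3}$ vertices of the shattered set. Lemma \ref{split} then provides a cell $X$ satisfying \eqref{induction} for $j=0$.

Now let \eqref{induction} hold for some $j<r^3$, with shattered set $D\subseteq Y$, and put $v=b^{r^3-j-1}$. Then $|D|=bv\geq l+q^2v$. Choose a tuple $T$ of $l$ distinct vertices of $D$, and put $C'=(C,T)$. Every cell over $C$ splits into at most $q$ cells over $C'$. Hence some cell $Y'\subseteq Y$ over $C'$ contains a set $D'\subseteq D\setminus T$ of size $qv$.

For each subset $S$ of $T$, the set $\{x\in X\mid N_F(x)\cap T=S\}$ shatters $D'$ and is a union of at most $q$ cells over $C'$. By Lemma \ref{split}, one of these cells, say $X_S$, shatters a $v$-subset of $Y'$. The $2^l$ cells $X_S$ are distinct, and $|C'|+3r\leq2r^7+3r\leq t$. By Lemma \ref{key}, the inclusion $\Pi(X_S,Y')\subseteq\Pi(X,Y)$ is proper for some $S$. Then $C'$, $X_S$ and $Y'$ satisfy \eqref{induction} for $j+1$.
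\end{proof}

An \emph{$F$-ladder of length $n$} consists of vertices $x_0,\ldots,x_n$ and $y_1,\ldots,y_n$ such that $\chi(x_i,y_j)\in F$ if and only if $j\leq i$. The next proof is a counting form of Shelah's exchange argument \cite[Chapter II]{She}.

\begin{prop}\label{ladder}
There is an integer $n$, depending only on $r$, such that $\Gamma$ has no $F$-ladder of length $n$ when $t\geq d=r^{5r^7}$.
\end{prop}
\begin{proof}
By Ramsey's theorem, for large $n$ a ladder of length $n$ contains a ladder of length $d$ in which $\chi(y_i,y_j)$ is the same for all $i<j$. For a word $w\in\{0,1\}^d$, let $\nu(w)$ be the number of $x\in V$ such that, for all $j$, we have $y_j\in N_F(x)$ exactly when $w_j=1$.

Deleting $y_i$ or deleting $y_{i+1}$ from $(y_1,\ldots,y_d)$ leaves tuples of the same type. For words $u$ and $v$ of lengths $i-1$ and $d-i-1$, regularity therefore gives
$$\nu(u01v)+\nu(u11v)=\nu(u10v)+\nu(u11v).$$
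So $\nu(w)$ depends only on the number of ones in $w$. The vertex $x_i$ shows that $\nu(1^i0^{d-i})>0$ for $0\leq i\leq d$. Thus $V$ shatters $\{y_1,\ldots,y_d\}$, contrary to Proposition \ref{shatter}.
\end{proof}

\section{Hypergraphs}

For hypergraphs, the number of relations between two cells over $C$ grows with $|C|$, so Lemma \ref{key} does not apply. When all small hypergraphs occur, we can compute these numbers exactly instead.

\begin{prop}\label{hyper}
For each $h\geq3$ there is a $t$ such that no finite $t$-tuple regular $h$-uniform hypergraph contains all $h$-uniform hypergraphs on $t$ vertices as induced subhypergraphs.
\end{prop}
\begin{proof}
Put $s=(h-1)(2^{h-1}+1)$. Choose $n\geq h$ so large that
$$N:=2^{\binom n{h-1}-1}>2^{s^2+s^2(n+2s)^{h-2}}=:H,$$
and let $t=n+3s$. Suppose that a hypergraph as in the statement exists. By Lemma \ref{extend}, every tuple has extensions of all possible types of length at most $t$.

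Fix a tuple $C$ of $n$ distinct vertices, and let $C_0$ consist of its first $h-1$ entries. Let $X$ be the set of vertices outside $C_0$ that form an edge with $C_0$, and let $Y$ be the set of the other vertices outside $C_0$. In $\cA=\cA(C,s)$, let $P$ and $Q$ be the diagonal $01$-matrices with supports $X$ and $Y\cup\cdots\cup Y^s$, respectively.

For $x,x'\in X$, let $G(x,x')$ count the $(h-1)$-tuples of distinct vertices of $Y$ that form an edge with both or with neither of $x$ and $x'$. This number depends only on $\tp(C_0,x,x')$, so it takes at most $2^{h-1}+1$ values. Two distinct vertices of $X$ are separated by some such tuple, so the maximum is attained exactly when $x=x'$. As in the proof of Lemma \ref{key}, $P$ is a linear combination of the matrices $G^{\circ j}$ with $1\leq j\leq2^{h-1}+1$. Each $G^{\circ j}$ is a sum of matrices $BQB^\top$, where $B\in\cA$ is supported on $X\times Y^{j(h-1)}$. Hence $P$ lies in the ideal generated by $Q$.

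The set $X\setminus C$ consists of $N$ cells over $C$. Let $P_1,\ldots,P_N$ be their diagonal $01$-matrices. Counting types of pairs gives
$$\langle\rho(P_i),\rho(P_j)\rangle=2^{\binom n{h-2}}+\delta_{ij}.$$
The integer vectors $z_i=\rho(P_i)-\rho(P_1)$, for $2\leq i\leq N$, therefore have squared norm $2$ and pairwise inner products $1$. Each has two nonzero entries, both $\pm1$, and any two supports share exactly one coordinate. Since $N\geq5$, the support of $z_i$ is $\{\pi_1,\pi_i\}$ for some distinct $\pi_1,\ldots,\pi_N$.

Some $\rho(P_i)$ is nonzero at $\pi_1$, so $\pi_1(Q)\neq0$ by Lemma \ref{algebra} \ref{algebra-2}. Partition $Y\cup\cdots\cup Y^s$ according to type over $C$. Then some class $W$, with diagonal $01$-matrix $Q_W$, satisfies $\pi_1(Q_W)\neq0$.

Let $x\in X\setminus C$ and $w\in W$, so that $x$ is not an entry of $w$. Given the cell of $x$, the type of $(C,x,w)$ is specified by freely choosing the edges that contain $x$ and at least one entry of $w$ outside $C$. Thus $\dim P_i\cA Q_W$ does not depend on $i$, and $\rho(Q_W)$ is orthogonal to every $z_i$. Being nonzero at $\pi_1$, it is nonzero at every $\pi_i$. This gives $\dim Q_W\cA Q_W\geq N$.

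On the other hand, for $w,w'\in W$ the type of $(C,w,w')$ is determined by the equalities between entries of $w$ and entries of $w'$, together with the edges that contain an entry of $w$ and a different entry of $w'$. Hence $\dim Q_W\cA Q_W\leq H$, a contradiction.
\end{proof}

\section{Oriented graphs}

Throughout this section, $\Gamma$ is a $3$-tuple regular oriented graph with at least one arc. We prove the following.

\begin{prop}\label{oriented}
The digraph $\Gamma$ is as in Theorem \ref{main3} \ref{main3-2} or \ref{main3-3}.
\end{prop}

Let $A$ be the adjacency matrix of $\Gamma$, and put $B=J-I-A-A^\top$. Denote their row sums by $k$ and $\ell$. The matrices $I,A,A^\top,B$ span a semisimple algebra $\mathcal B$. It has dimension at most $4$ and a one-dimensional ideal, so it is commutative. Write
$$A^2=aA+bA^\top+cB,\qquad AA^\top=A^\top A=kI+a(A+A^\top)+eB,$$
with $c=e=0$ if $B=0$. The same coefficient $a$ occurs in both formulas, as one sees by counting transitive triangles. Taking row sums, we get
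\begin{equation}\label{rows}
c\ell=k(k-a-b),\qquad e\ell=k(k-1-2a).
\end{equation}
The matrices $A^2$ and $AA^\top$ have the same Frobenius norm. As in \cite[Lemma 5.2]{YLW}, this gives a further relation, which by \eqref{rows} reads
\begin{equation}\label{norm}
c(k-a-b)-e(k-1-2a)=k+a^2-b^2.
\end{equation}

Fix a vertex $x$. The cells over $x$ are $\{x\}$, the out-neighbourhood $X_+$, the in-neighbourhood $X_-$ and, if $\ell>0$, the set $X_0$ of the remaining vertices. The digraphs induced on $X_+$ and $X_-$ have valency $a$, and they contain two nonadjacent vertices exactly when $e>0$. The digraph induced on $X_0$ has valency $f:=k-c-e$. The number of colours on $X_+\times X_-$ is the number of positive terms among $a,b,c$. On $X_\pm\times X_0$ it is the number of positive terms among $c,e,f$.

Let $\cT=\cA((x),1)$, which is an algebra by Lemma \ref{algebra}. For a cell $Z$, let $D_Z$ be its diagonal $01$-matrix, and let $\cM(Z)$ be the support of $\rho(D_Z)$. Complex conjugation of matrices induces an involution $\pi\mapsto\bar\pi$ on the irreducible representations of $\cT$. We call its fixed points \emph{real}. Let $\pi_0$ be the real irreducible representation on the span of the characteristic vectors of the cells. Its simple ideal is spanned by the all-ones blocks between cells.

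\begin{lemma}\label{modules}
Let $Z$ and $Z'$ be cells over $x$. The following hold:
\begin{enumerate}
\item\label{modules-1} $\rho(D_Z)$ is a $01$-vector, and $|\cM(Z)\cap\cM(Z')|$ is the number of colours on $Z\times Z'$;
\item\label{modules-2} $\cM(Z)$ consists of $\pi_0$, one nonreal conjugate pair if $Z$ contains an arc, and one further real representation if $Z$ contains two nonadjacent vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $D_Z\cT D_Z$ is commutative for the same reason as $\mathcal B$. So \ref{modules-1} follows from Lemma \ref{algebra} \ref{algebra-1}. The elements of $\cM(Z)$ correspond to the primitive idempotents of $D_Z\cT D_Z$, on which conjugation acts as transposition. The number of nonreal pairs is therefore the dimension of the skew-symmetric part of this algebra, which is $1$ if $Z$ contains an arc and $0$ otherwise. Counting the colours on $Z\times Z$ gives \ref{modules-2}.
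\end{proof}

\begin{lemma}\label{degenerate}
Proposition \ref{oriented} holds if $ce=0$.
\end{lemma}
\begin{proof}
\textbf{Case 1.} $\ell=0$.

Here $\Gamma$ is a tournament, with $k=2a+1$ and $b=a+1$. By Lemma \ref{modules}, the number of colours on $X_+\times X_-$ is odd. Hence $a=0$ and $\Gamma\cong C_3$.

\textbf{Case 2.} $\ell>0$ and $c=0$.

If $e=0$, then $\Gamma$ is a disjoint union of tournaments of valency $k$. These are $3$-tuple regular, so $\Gamma\cong\overline K_n\circ C_3$ by Case 1. Suppose that $e>0$. Then \eqref{rows} gives $k=a+b$ and $b-a-1>0$, and \eqref{norm} gives $e=k$. Thus nonadjacent vertices have the same in- and out-neighbours, and $\Gamma\cong\Delta\circ\overline K_{\ell+1}$ for a $3$-tuple regular tournament $\Delta$. By Case 1, $\Delta\cong C_3$.

\textbf{Case 3.} $c>0$ and $e=0$.

Now $\Gamma$ is locally semicomplete, so the conclusion can also be read off from \cite[Theorem 1.1]{YLW}. We give a direct argument. By Lemma \ref{modules}, the number of colours on $X_+\times X_0$ is odd. Hence $f=0$ and $c=k$. By \eqref{rows}, we have $k=2a+1$ and $\ell=a+1-b$. Equation \eqref{norm} becomes $k\ell=(a+1+b)\ell$, so $b=a$ and $\ell=1$. Since $c=k$, the out-neighbours of each vertex are the in-neighbours of its unique nonneighbour. Thus $\Gamma$ is as in Theorem \ref{main3} \ref{main3-3}.
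\end{proof}

\begin{lemma}\label{fpositive}
If $ce>0$, then $f>0$.
\end{lemma}
\begin{proof}
Suppose that $c+e=k$. By \eqref{rows}, we have $\ell=(k-a-b)+(k-1-2a)$, and the left side of \eqref{norm} equals $k(a+1-b)$. It follows that $(a-b)(k-a-b)=0$, and so $a=b$. If $a=0$, then $\ell=2k-1$ divides $k^2$, which forces $k=1$ and $e=0$. Hence $a=b>0$, and three colours occur on $X_+\times X_-$.

Two colours occur on each of $X_\pm\times X_0$, and $X_0$ contains no arc. By Lemma \ref{modules}, $\cM(X_0)$ has a unique element other than $\pi_0$, and this element is real and lies in both $\cM(X_+)$ and $\cM(X_-)$. Then $|\cM(X_+)\cap\cM(X_-)|$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{oriented}]
By Lemmas \ref{degenerate} and \ref{fpositive}, it remains to rule out the case $cef>0$. As in the work of Cameron, Goethals and Seidel \cite{CGS} on graphs, we relate the subconstituents to vanishing Krein parameters.

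Three colours occur on each of $X_\pm\times X_0$. By Lemma \ref{modules}, we have $a>0$, and one nonreal pair $\omega,\bar\omega$ lies in all of $\cM(X_+)$, $\cM(X_-)$ and $\cM(X_0)$. At most three colours occur between distinct cells. Hence $\omega$ has dimension $3$, and every irreducible representation other than $\pi_0,\omega,\bar\omega$ is real and one-dimensional.

Let $E_0=J/|V|$, $E_1$, $E$ and $\bE$ be the primitive idempotents of $\mathcal B$, where $E_1$ is real and $AE=\theta E$ with $\theta$ nonreal. Each has rank one in $\pi_0$. Moreover $\omega(E_0)=0$, and $E$ and $\bE$ vanish in every real one-dimensional representation. After division by its diagonal entry, $E$ has the entries
$$u=\bar\theta/k,\qquad\bar u,\qquad v=-(1+\theta+\bar\theta)/\ell$$
on arcs, reversed arcs and nonadjacent pairs, respectively.

The matrix $E_1$ is not a combination of $I$ and $J$, so it takes different values on adjacent and on nonadjacent pairs. Its block on $X_+\times X_0$ is therefore not constant, and so $\omega(E_1)\neq0$. Consequently, $\rk\omega(E)+\rk\omega(\bE)\leq2$.

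Let $\mathbf e_x$ be the characteristic vector of $\{x\}$. The vectors that are constant on cells form the space $\mathcal B\mathbf e_x$, which has the orthogonal basis $E_0\mathbf e_x,E_1\mathbf e_x,E\mathbf e_x,\bE\mathbf e_x$. For such a vector $z$ and $D=\operatorname{diag}(z)\in\cT$, expanding the Frobenius norms gives
\begin{equation}\label{krein}
\|ED\bE\|^2=z^*(E\circ E)z,\qquad\|EDE\|^2=z^*(E\circ\bE)z.
\end{equation}
Here $\circ$ is the entrywise product. Both products are positive semidefinite elements of $\mathcal B$.

\textbf{Case 1.} $\omega(E)=0$ or $\omega(\bE)=0$.

Then $ED\bE$ vanishes in every irreducible representation other than $\pi_0$, so the map $z\mapsto ED\bE$ has rank at most one. By \eqref{krein}, $E\circ E$ is a multiple of a single primitive idempotent.

If this idempotent is $E$ or $\bE$, then $|u|=1$, and so $AA^\top E=k^2E$. This contradicts the Perron--Frobenius theorem, because all entries of $AA^\top$ are positive. If the idempotent is real, then $u^2$ is real, whence $\theta+\bar\theta=0$. The eigenvalue of $B$ on this idempotent is then $\ell v^2=1/\ell$. Since it is an algebraic integer, $\ell=1$, contrary to $f>0$.

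\textbf{Case 2.} $\omega(E)$ and $\omega(\bE)$ both have rank one.

For $i\in\{+,-,0\}$, write $D_i=D_{X_i}$, and consider the real numbers
$$p_i=\tr\omega(D_iE),\qquad q_i=\tr\bar\omega(D_iE)=\tr\omega(D_i\bE).$$
Then $\sum_ip_i=\sum_iq_i=1$. Let $w$ be the multiplicity of $\omega$ in $\mathbb C^V$, and put $S=A-A^\top=(\theta-\bar\theta)(E-\bE)$. The skew-symmetric matrix $D_iSD_i$ vanishes in all real irreducible representations. Computing its norm, we find that $X_i$ contains exactly $w|\theta-\bar\theta|^2(p_i-q_i)^2$ arcs. Hence $|p_+-q_+|=|p_--q_-|\neq0$ and $p_0\neq q_0$. The three differences sum to zero, so $p_+-q_+=p_--q_-$.

We also have $\tr(D_+E)=\tr(D_-E)$, and $\pi_0$ contributes $|\theta|^2E(x,x)/k$ to both traces. It follows that $p_++q_+=p_-+q_-$. Therefore $p_+=p_-$ and $q_+=q_-$.

Thus $(D_+-D_-)E$ has trace zero in every irreducible representation. Since $E$ has rank at most one in each of them, $E(D_+-D_-)E=0$. The diagonal of $D_+-D_-$ is $-S\mathbf e_x$, so \eqref{krein} gives $(E\circ\bE)S\mathbf e_x=0$. Hence $E\circ\bE$ annihilates both $E$ and $\bE$.

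Now apply \eqref{krein} to $z=(E+\bE)\mathbf e_x$. We obtain $EDE=0$, and taking traces in $\omega$ and $\bar\omega$ yields
$$2p_+\operatorname{Re}u+(1-2p_+)v=0,\qquad2q_+\operatorname{Re}u+(1-2q_+)v=0.$$
As $p_+\neq q_+$, we get $\operatorname{Re}u=v=0$. This contradicts $2k\operatorname{Re}u+\ell v=-1$.
\end{proof}

\section{Proofs of Theorems \ref{main1}--\ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main1}]
Homogeneity clearly implies regularity. Conversely, let $\Gamma$ be $t$-tuple regular. It is enough to show that $\Gamma$ is $m$-tuple regular for every $m$, since a partial isomorphism can then be extended one vertex at a time.

Suppose that this fails, and take $m$ minimal, so that $m>t$. Let $u,u'\in V^m$ be tuples of the same type that witness the failure. For a sequence $w$ of $m$ colours, let $\nu_u(w)$ be the number of $x\in V$ with $\chi(x,u_i)=w_i$ for all $i$, and define $\nu_{u'}$ likewise. Then $g=\nu_u-\nu_{u'}$ is nonzero. By $(m-1)$-tuple regularity, $g$ satisfies the hypothesis of Lemma \ref{null}, so its support has at least $2^m$ elements.

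Let $d=r^{5r^7}$. By Proposition \ref{shatter} and Lemma \ref{sauer}, for each colour $\gamma$ the set $\{i\mid\chi(x,u_i)=\gamma\}$ takes at most $(m+1)^{d-1}$ values as $x$ varies. Hence the support of $\nu_u$ has at most $(m+1)^{r(d-1)}$ elements, and the same is true of $\nu_{u'}$. Therefore
$$2^m\leq2(m+1)^{r(d-1)}\leq(m+1)^{rd}.$$
Since $\log_2(m+1)<\sqrt m$ for $m\geq25$, we conclude that $m<(rd)^2\leq t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $M$ be a homogeneous structure in a finite relational language, and suppose that $M$ is elementarily equivalent to an ultraproduct of members $N_j$ of a multidimensional exact class. We first show that, for each $t$, almost all $N_j$ are $t$-tuple regular.

There are finitely many formulas $\varphi(x,\bar y)$ expressing $\tp(\bar y,x)=\tau$ with $|\bar y|\leq t$. The theory of $M$ has quantifier elimination (see \cite{Mac}), so each of the associated formulas $\psi_i(\bar y)$ is equivalent in $M$ to a quantifier-free formula. By \L o\'s's theorem, these finitely many equivalences hold in almost all $N_j$. In such an $N_j$, tuples of the same type satisfy the same $\psi_i$, and so $N_j$ is $t$-tuple regular.

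(i) Suppose that the language is binary and that the exact limit $M$ is unstable. Boolean combinations of stable formulas are stable, so some atomic formula has the order property. Hence, for some set $F$ of types of pairs, $M$ has $F$-ladders of every finite length. For each length, such a ladder exists in almost all $N_j$. The number of colours is bounded in terms of the language, so this contradicts Proposition \ref{ladder}.

The converse is known \cite{AMSW}, and we recall the reason. By Lachlan's theory \cite{L84} (see also \cite{Mac}), a stable homogeneous structure $M$ in a finite relational language is the union of a chain of finite homogeneous substructures. These form a multidimensional exact class, with the quantifier-free types as the formulas $\psi_i$. They satisfy the universal theory of $M$, and each extension axiom of $M$ holds in all but finitely many of them. So any nonprincipal ultraproduct of the chain is elementarily equivalent to $M$.

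(ii) Suppose that the random $h$-uniform hypergraph is an exact limit. Then, for each $t$, almost all $N_j$ are $t$-tuple regular $h$-uniform hypergraphs that contain every $h$-uniform hypergraph on $t$ vertices as an induced subhypergraph. This contradicts Proposition \ref{hyper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Proposition \ref{oriented}, every $3$-tuple regular oriented graph is in the list. The digraphs in \ref{main3-1} and \ref{main3-2} are homogeneous. Let $\Gamma$ be as in \ref{main3-3}, let $B$ be the matrix of the involution $x\mapsto x'$, and put $S=A-A^\top$. Then $AB=BA=A^\top$, so $S(z',y)=-S(z,y)$ for all $y$ and $z$. Moreover, $S^2=2A^2(I-B)$ is a multiple of $I-B$.

To check $3$-tuple regularity, it suffices to consider tuples $u$ of length $m\leq3$ whose entries lie in distinct pairs $\{x,x'\}$. The types of the extensions of $u$ by the $2m$ vertices of these pairs are determined by $\tp(u)$. Let $U$ be the set of the other $2n-2m$ vertices. For $z\in U$, the type of $(u,z)$ is given by the signs $S(z,u_i)$, and the distribution of these signs is determined by the sums
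$$\sum_{z\in U}\prod_{i\in K}S(z,u_i),\qquad K\subseteq\{1,\ldots,m\}.$$
If $|K|$ is odd, the terms for $z$ and $z'$ cancel. If $|K|=2$, the corresponding sum over all of $V$ is zero, and the omitted terms are determined by $\tp(u)$. Hence $\Gamma$ is $3$-tuple regular.

Finally, suppose that $\Gamma$ is $4$-tuple regular. The out-neighbourhood of a vertex is then a $3$-tuple regular tournament on $n-1$ vertices. By the first part it is a single vertex or $C_3$, so $n\in\{2,4\}$. The rule $S(z',y)=-S(z,y)$ recovers $\Gamma$ from this tournament. Thus $\Gamma$ is the directed $4$-cycle or Lachlan's oriented graph on eight vertices, and both are homogeneous \cite{L82}.
\end{proof}

\end{document}
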